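# Order of the CP phase transition at θ = π under the resummed electromagnetic scale anomaly in a two-flavor Nambu–Jona-Lasinio model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the order of the thermal CP phase transition at $\theta=\pi$ in the two-flavor Nambu–Jona-Lasinio model with the electromagnetic scale-anomaly tadpole, using isosinglet mean fields. A first-order transition has been reported in this model, driven by a barrier $\propto|eB|^3|P|/(P^2+m^2)$, where $P$ is the CP order parameter and $m$ the current-quark mass. We show that this barrier comes from truncating the anomaly. Summed to all orders in $eB$, the anomaly is bounded and has the opposite sign near the origin. With the resummed anomaly we prove that the transition is continuous at the physical point for all $|eB|\le0.02\ {\rm GeV}^2$. For light quarks we also find the boundary of the first-order region in closed form. It lies at $|eB|\propto m^{1/2}$ for the resummed anomaly, where the order parameter already jumps by a finite amount. For the truncated anomaly it is a tricritical line $|eB|\propto m^{5/3}$.

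## I. Introduction

Strong CP violation is tiny today [1], but sphaleron transitions may have produced CP-odd domains in the hot early universe [2]. This motivates the study of QCD at $\theta=\pi$, where CP is a symmetry of the action that the vacuum can break [3]. The order of its thermal restoration decides whether supercooling and bubble nucleation are possible.

Anomaly matching constrains this transition in Yang–Mills theory [4], and lattice studies have begun to reach it [5]. With light quarks one still relies on effective models. In the Nambu–Jona-Lasinio (NJL) model the transition is of second order without a magnetic field [6], as was recently found in a one-flavor version too [7]. Magnetic backgrounds have been studied numerically in Refs. [8].

A tadpole induced by the electromagnetic scale anomaly was proposed in Refs. [9,10] as an important effect of a weak magnetic field. Wang, Kawaguchi, Matsuzaki and Tomiya [11] applied it at $\theta=\pi$. They found numerically a first-order transition, illustrated at $eB=0.02\ {\rm GeV}^2$, and traced it to a barrier in the isospin-symmetric potential. They suggested that the barrier exists for $10^{-5}<m/m_{\rm phys}<10$. They also noted that their anomaly term is truncated in $eB$, and left the reliability of the truncation open.

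In this paper we answer that question and locate the first-order region analytically. We treat the truncated and the resummed anomaly side by side, with the physical quark charges, all Landau levels, and both isosinglet mean fields dynamical. The resummation uses standard tools, the low-energy theorem [12] and the proper-time representation [13]. The new results are Theorems 1 and 2, which concern the global minima of the resulting potential.

## II. NJL model with truncated and resummed scale anomaly

We use the Lagrangian of Ref. [11],

$$
\mathcal L=\bar\psi(i\gamma^\mu D_\mu-m)\psi+\frac{g_s}{2}\sum_{a=0}^3\left[(\bar\psi\tau_a\psi)^2+(\bar\psi i\gamma_5\tau_a\psi)^2\right]+g_d\left\{e^{i\theta}\det[\bar\psi(1+\gamma_5)\psi]+{\rm h.c.}\right\},
\tag{1}
$$

with $N_c=3$, $g_s=2(1-c)G_0$ and $g_d=2cG_0$. The *physical point* is $m=0.006$ GeV, $\Lambda=0.59$ GeV, $G_0\Lambda^2=2.435$ and $c=0.2$. We write $g_\pm=g_s\pm g_d$ and $b_f=|q_fB|$, with $q_u=2e/3$ and $q_d=-e/3$.

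An axial rotation moves $\theta=\pi$ into the mass. With homogeneous isosinglet mean fields, the constituent mass is then $\alpha+i\gamma_5\beta$, and $\alpha\propto P$ is the CP order parameter. Put

$$s=M^2=\alpha^2+\beta^2,\qquad \rho^2=\alpha^2+(\beta-m)^2 .$$

The potential of Ref. [11] becomes

$$
\Omega=\frac{\alpha^2}{2g_+}+\frac{(\beta-m)^2}{2g_-}+F(s)+\rho\,W(s),\qquad W=-\frac{\lambda\,\Theta(s)}{\rho_0}.
\tag{2}
$$

The last term is the tadpole $-(\varphi/f_\varphi)T^\mu_\mu$, with $\Theta=T^\mu_\mu$ and with $\rho_0$ the value of $\rho$ at $T=B=0$. We have inserted a weight $\lambda\ge0$, which is 1 in Ref. [11].

The quark loop is $F=-2\int d\nu\,[E+2T\ln(1+e^{-E/T})]$, where

$$
\int d\nu=N_c\sum_f\sum_{n\ge0}(2-\delta_{n0})\frac{b_f}{4\pi}\int\frac{dp_z}{2\pi}\,f_\Lambda,\qquad f_\Lambda=\frac{\Lambda^{10}}{\Lambda^{10}+p^{10}},
$$

$p^2=p_z^2+2nb_f$ and $E^2=p^2+s$. Primes denote derivatives in $s$, so that

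$$
F'=-\int d\nu\,\frac{\tanh(E/2T)}{E}<0,\qquad
F''=\int d\nu\,\frac{\tanh(E/2T)}{2E^3}\left[1-\frac{E/T}{\sinh(E/T)}\right]>0 .
\tag{3}
$$

**Truncated anomaly.** Rescaling $p_z$ in the expression of Ref. [11] gives

$$
\Theta_{\rm tr}=\sum_f\frac{N_cb_f^2}{12\pi^2}\left[1-\sum_{n\ge0}(2-\delta_{n0})\frac{b_f\,s}{(s+2nb_f)^2}\,J\!\left(\frac{\sqrt{s+2nb_f}}{T}\right)\right],
\tag{4}
$$

$$J(y)=3\int_0^\infty\frac{dz}{(1+z^2)^{5/2}\,(e^{y\sqrt{1+z^2}}+1)},\qquad J(0)=1 .$$

The first term is the beta-function contribution $\Theta_0=5(eB)^2/36\pi^2$. Define

$$w_0=\frac{\lambda\Theta_0}{\rho_0},\qquad K=\frac{\lambda|eB|^3}{12\pi^2\rho_0}.$$

Then $W\ge-w_0$, and for $T$ bounded away from zero

$$
\left|s^j\partial_s^j\,(W-K/s)\right|\le C\left[(eB)^2+K/\sqrt s\,\right],\qquad j=0,1,2 .
\tag{5}
$$

Here and below, $C$ denotes constants independent of $m$, $B$ and the mean fields. For $n=0$, Eq. (5) follows from $|y^j\partial_y^j(J-1)|\le Cy$. For $n\ge1$ it follows from the boundedness of $y^j\partial_y^jJ$ and from $\sum_{n\ge1}2b_fs/(s+2nb_f)^2\le1$. Setting $\beta=m$ in $\rho K/s$ gives the barrier of Ref. [11].

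**Resummed anomaly.** Equation (4) was derived in Appendix A of Ref. [10] by applying $M\partial_M$ to the zero-field photon polarization. The momentum integral was replaced by a Landau sum afterwards. That Matsubara sum also omits derivatives of the Fermi function.

The same low-energy theorem [12] applies to a quark loop with any number of photon legs, and gives

$$\Theta_{\rm all}=-M\partial_M\left[F|_B-F|_{B=0}\right].$$

This quantity is ultraviolet finite. As in Eq. (4), we evaluate it without the cutoff. In the proper-time representation [13] the integrand of $F$ is $(N_c/8\pi^2)\sum_ft^{-3}e^{-st}\,\vartheta(t)\,b_ft\coth b_ft$. Therefore

$$
\Theta_{\rm all}=s\int_0^\infty dt\,e^{-st}D(t),\qquad
D(t)=\frac{N_c}{4\pi^2}\,\vartheta(t)\sum_f\frac{b_ft\coth b_ft-1}{t^2}.
\tag{6}
$$

The thermal factor is

$$
\vartheta(t)=\sqrt{4\pi t}\;T\sum_{j\in\mathbb Z}e^{-(2j+1)^2\pi^2T^2t}=\prod_{n\ge1}\frac{1-q^n}{1+q^n},\qquad q=e^{-1/4tT^2}.
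$$

The product shows that $\vartheta$ decreases from 1. The sum gives $\int_0^\infty\vartheta\,dt=7\zeta(3)/4\pi^2T^2$. The function $(x\coth x-1)/x^2=\sum_{n\ge1}2/(x^2+\pi^2n^2)$ decreases from $1/3$ to zero. Hence $D$ decreases from $\Theta_0$ to zero, and integration by parts yields

$$\Theta_{\rm all}=\int_0^\infty dt\,(1-e^{-st})\,|dD/dt| .$$

For $w\equiv-W=\lambda\Theta_{\rm all}/\rho_0$ we conclude that

$$
0\le w\le w_0,\qquad w''\le0,\qquad 0\le w'\le\frac ws\le\gamma\equiv w'(0)\le\frac{35\zeta(3)\,\lambda\,(eB)^2}{144\pi^4\rho_0T^2}.
\tag{7}
$$

The ratio of the last two members tends to 1 as $B\to0$.

At $T=0$ and weak field, $\Theta_{\rm all}$ reduces to $\Theta_0$, in agreement with the known link between magnetic catalysis and the beta function [14]. Its suppression by $M^2/T^2$ resembles that of the anomalous two-photon couplings in Refs. [15]. At small $M$ and $T>0$, however, $\Theta_{\rm tr}\simeq-|eB|^3/12\pi^2M^2$, whereas $\Theta_{\rm all}$ is positive and vanishes like $M^2$. The term responsible for the barrier is thus absent from the full quark loop.

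## III. CP phase transition at θ = π

Define

$$
G(s)=\frac{s}{2g_+}+F(s),\qquad \Delta=\frac1{g_-}-\frac1{g_+},\qquad \kappa=\frac1{2c},
$$

$$
\beta_*=\kappa m,\qquad s_*=\beta_*^2,\qquad r=\beta_*-m,\qquad d=s_*-r^2 .
$$

These satisfy $\Delta\kappa=1/g_-$ and $\Delta(\kappa-1)=1/g_+$. Up to a constant,

$$
\Omega=G(s)+\frac\Delta2(\beta-\beta_*)^2+\rho W(s),\qquad \rho^2=s-2m\beta+m^2,\qquad s\ge\beta^2 .
\tag{8}
$$

The CP-symmetric states form the boundary $s=\beta^2$. We call the point $\rho=0$ the *cusp*. Away from it,

$$
\Omega_s=G'+\rho W'+\frac{W}{2\rho},\qquad \Omega_\beta=\Delta(\beta-\beta_*)-\frac{mW}{\rho}.
\tag{9}
$$

"Minimum" always means global minimum. A CP-broken minimum is stationary, $\Omega_s=\Omega_\beta=0$. A symmetric minimum off the cusp obeys $\Omega_s\ge0$ and $2\beta\Omega_s+\Omega_\beta=0$.

A *CP transition* is a boundary point $T_c$ of the set of temperatures that admit a symmetric minimum. It is *continuous* if all minima at $T_c$ are symmetric. A *critical point* is a symmetric minimum at $T_c$ that is a limit of broken minima as $T\to T_c$. The transition is *first order* if there is no critical point, so that $\alpha$ jumps.

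**Theorem 1.** *Take the resummed anomaly at the physical point, with $0\le\lambda\le1$ and $|eB|\le0.02\ {\rm GeV}^2$. Then CP is broken for $T\le0.18$ GeV and restored at $T=\Lambda$. Every CP transition in between is continuous.*

For the second result we vary $m$ at fixed couplings. We assume $1<\kappa\le3$, which includes the physical value $5/2$, and $G'(0)<0$ at $T=B=0$. Let $T_\chi$ be the temperature at which $G'(0)=0$ for $B=0$, and let $Q=F''(0)$ there.

**Theorem 2.** *Fix $\lambda>0$, $\epsilon>0$ and a sufficiently high temperature $T_+$. For all sufficiently small $m>0$, CP is broken at $T=0$ and restored at $T_+$. Every CP transition in between is continuous if $|eB|<(1-\epsilon)h$ and first order if $|eB|>(1+\epsilon)h$. The threshold $h$ is as follows.*

*(a) For the resummed anomaly, in any fixed bounded range of fields,*

$$
h^2=\frac{144\pi^4}{35\zeta(3)}\,\frac{\kappa^2}{\kappa-1}\,\frac{\rho_0\,Q\,T_\chi^2}{\lambda}\;m .
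\tag{10}
$$

*(b) For the truncated anomaly, in a range $|eB|\le h_0$ with $h_0>0$ independent of $m$,*

$$
h^3=\frac{48\pi^2\kappa^6(\kappa-1)^3}{\kappa^4+4(\kappa-1)^2(4\kappa-\kappa^2-2)}\,\frac{\rho_0\,Q}{\lambda}\;m^5 .
\tag{11}
$$

Both proofs use the following bounds on stationary points for the resummed anomaly. Eliminating $w/\rho$ between the two equations (9) gives $\Delta(\beta-m)=2m(|F'|+\rho w')$. Together with $\Omega_\beta=0$, this implies

$$
m+\frac{2m|F'(s)|}{\Delta}\le\beta\le\beta_* .
\tag{12}
$$

Hence $\rho^2\le s-m^2$. Using $w'\le w/s$ and $w^2\le\gamma w_0s$, we obtain

$$
G'(s)=\rho w'+\frac{w}{2\rho}\le\frac{3w}{2\rho}\le\frac{3\sqrt s}{2\rho}\sqrt{\gamma w_0}.
\tag{13}
$$

If $\sqrt s\ge2m$, then $\rho\ge\sqrt s/2$. Otherwise we use $w\le4\gamma m^2$ and $\rho\ge\beta-m$ with Eq. (12). Since $G'$ increases, a stationary point can exist only if

$$
G'(0)\le\max\left\{3\sqrt{\gamma w_0},\ \frac{3\gamma m\Delta}{|F'(4m^2)|}\right\}.
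\tag{14}
$$

### Proof of Theorem 1

All numbers are in GeV units. If $w\equiv0$, the tadpole terms below are simply absent.

*Bounds on the quark loop.* For a decreasing function $g\ge0$, the sum $b\sum_n(2-\delta_{n0})g(2nb)$ differs from $\int_0^\infty g$ by at most $b\,g(0)$. For a convex decreasing function $\phi(p^2)\ge0$, Jensen's inequality applied to the zero-field measure then gives

$$
\int d\nu\,\phi\ \ge\ \nu_0\,\phi(\bar p^2)-\varepsilon_B\,\phi(0),\qquad \int d\nu\le\nu_0+\varepsilon_B .
\tag{15}
$$

Here $\nu_0$ is the total zero-field measure and $\bar p^2$ is the mean of $p^2$ in it. From $\int_0^\infty x^{j-1}dx/(1+x^{10})=\pi/[10\sin(j\pi/10)]$,

$$
\nu_0=\frac{3\Lambda^3}{10\pi\sin(3\pi/10)}=0.02424,\qquad \bar p^2=\Lambda^2\sin\frac{3\pi}{10}<0.282,
$$

$$
\varepsilon_B=\frac{3|eB|}{4\pi^2}\int_0^\infty f_\Lambda\,dp<9.2\times10^{-4}.
$$

We also have $1/2g_+=0.03574$, $\Delta<0.048$ and $s_*=2.25\times10^{-4}$.

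Insert $\tanh y\ge y/(1+y^2/3)$ and $\sinh x\ge x+x^3/6$ into Eq. (3):

$$
|F'|\ge\int d\nu\,\frac{6T}{12T^2+E^2},\qquad F''\ge\int d\nu\,\frac{3T}{(12T^2+E^2)(6T^2+E^2)} .
\tag{16}
$$

At $T=0.18$, Eqs. (15) and (16) give $|F'(s_*)|>0.0390-0.0026>1/2g_+$. Since $|F'|$ decreases with $T$,

$$
G'(s_*)<0\qquad(T\le0.18).
\tag{17}
$$

For $T\ge0.18$ and $s\le0.04$ they give

$$
F''\ge\frac1{24T^3}\left[\frac{\nu_0}{(1+0.322/12T^2)(1+0.322/6T^2)}-\varepsilon_B\right]>\frac{1.69\times10^{-4}}{T^3}.
\tag{18}
$$

At $T=B=0$ the minimum has $\beta=\beta_*$ and $1/2g_+=\int d\nu/E\ge\nu_0/\sqrt{s+\bar p^2}$. Thus $\rho_0>0.42$, and Eq. (7) yields

$$
w_0<1.4\times10^{-5},\qquad \gamma<\frac{2.9\times10^{-6}}{T^2},\qquad \sqrt{\gamma w_0}<\frac{6.4\times10^{-6}}{T}.
\tag{19}
$$

*Low temperature.* The cusp is not a minimum when $w>0$, because the tadpole falls linearly away from it. At a symmetric minimum $(s_0,\beta_0)$, the condition $\Omega_s\ge0$ gives $G'(s_0)\ge0$.

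If $\beta_0<0$, then $\Omega_\beta\ge0$ and $\rho\ge m$. This would require $w_0\ge\Delta\beta_*=m/g_->7\times10^{-4}$, which is false. So $\beta_0\ge0$ and $\Omega_\beta\le0$, which gives $\beta_0\le\beta_*$. We have shown that

$$
s_0\le s_*,\qquad G'(s_0)\ge0 .
\tag{20}
$$

By Eq. (17), no symmetric minimum exists for $T\le0.18$.

*High temperature.* At $T=\Lambda$ we have $G'(0)\ge1/2g_+-(\nu_0+\varepsilon_B)/2\Lambda>0.014$. Equations (15) and (16) give $|F'(4m^2)|>0.018$, so the right side of Eq. (14) is below $10^{-4}$. There is therefore no broken minimum.

*No coexistence.* Let $0.18\le T\le\Lambda$, and suppose that a symmetric minimum $(s_0,\beta_0)$ and a broken minimum $(s_1,\beta_1)$ both exist. If $s_1\ge0.04$, then $\sqrt{s_1}/\rho_1\le0.2/0.194$, and Eq. (13) gives $G'(s_1)<10^{-5}/T$. But Eqs. (18) and (20) give $G'(s_1)>6.7\times10^{-6}/T^3>1.9\times10^{-5}/T$. Hence $s_1<0.04$.

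Let $w_1=w(s_1)$, and let $\ell(s)$ be the tangent to $w$ at $s_1$. Concavity of $w$ and the arithmetic–geometric mean inequality give

$$
\rho w\le\rho\ell\le\frac12\left(\frac{\rho_1}{w_1}\ell^2+\frac{w_1}{\rho_1}\rho^2\right).
$$

The right side agrees with $\rho w$ to first order at $(s_1,\beta_1)$. It is linear in $\beta$, and its second derivative in $s$ is

$$\frac{\rho_1\,w'(s_1)^2}{w_1}\le\frac{\gamma\rho_1}{s_1}\le\frac{\gamma}{2m}.$$

The last step uses $s_1\ge\rho_1^2+m^2\ge2m\rho_1$. Since $(s_1,\beta_1)$ is stationary,

$$
\Omega(s_0,\beta_0)-\Omega(s_1,\beta_1)\ge\frac12\left[\min_{s\le0.04}F''-\frac{\gamma}{2m}\right](s_0-s_1)^2+\frac\Delta2(\beta_0-\beta_1)^2 .
\tag{21}
$$

For $T\le\Lambda$, Eq. (19) gives $\gamma/2m<1.43\times10^{-4}/T^3$. By Eq. (18) the bracket is positive. The two points are distinct, so they cannot both be minima. ∎

### Proof of Theorem 2

It suffices to check the assertions along any sequence with $m\to0$, and with $B\to0$ as well in case (b). We pass to subsequences along which $T$ and $B$ converge.

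**Step 1: low temperatures.** The quantity $G'(0)$ is continuous in $(T,B)$ for $T>0$ and increases with $T$. It is negative at low $T$, by assumption for $B=0$ and by the logarithm from the lowest Landau level for $B\ne0$. So there is a $T_->0$ such that $G'(0)<0$ for $T\le T_-$ throughout the field range.

The minima converge to those of the limiting potential $G(s)+\Delta\beta^2/2-\sqrt s\,w(s)$. In case (b) the last term is absent, because $W\ge-w_0\to0$ and $W\to0$ for $s>0$. For $T\le T_-$ the limiting minima have $\beta=0$ and $s>0$, so CP is broken for small $m$. The same argument applies if $B\to0$ and $\lim T<T_\chi$.

From now on $T\in[T_-,T_+]$. Let $k\in[0,\infty]$ be the limit of $\gamma/m$ in case (a) and of $K/m^5$ in case (b).

**Step 2: finite $k$.** Here $B\to0$, so we may assume $\lim T\ge T_\chi$. All minima then tend to the origin. Equations (5)–(7) give

$$
W\ge-o(m)-Cms\quad(\text{all }s),\qquad |W|+s|W'|\le Cms\quad(s\ge m^2).
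\tag{22}
$$

They also show that $W(m^2y)/m^3$ converges, with two derivatives and locally uniformly in $y>0$, to

$$\omega(y)=-ky\quad\text{in case (a)},\qquad \omega(y)=k/y\quad\text{in case (b)}.$$

Write $A=G'(0)$, $y=s/m^2$ and $x=\beta/m$.

*Suppose first that $A\to A_\infty>0$.* Comparison with the cusp shows that all minima have $s=O(m^2)$. They therefore converge to the minimum of $A_\infty y+\Delta(x-\kappa)^2/2$ on $y\ge x^2$. This lies at $x=\Delta\kappa/(\Delta+2A_\infty)$, which exceeds 1 because $A_\infty<1/2g_+$. Near this point $\Omega_s\to A_\infty>0$, so there is neither a broken minimum nor a critical point. Hence CP is restored at $T_+$, and every transition has $T\to T_\chi$.

*Now let $A\to0$.* We first show that every minimum has $\beta=\beta_*+o(m)$.

- If the minimum is symmetric or has $s\le s_*$, compare it with $(s_*,\beta_*)$. Since $G'=o(1)$ between the two points, Eq. (22) gives $(\beta-\beta_*)^2=o(m^2+\beta^2)$.
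- If $s>s_*$, compare it with $(s,\beta_*)$. This gives $\Delta|\beta-\beta_*|\le4m|W|/\sqrt{s-d}=o(m)$.

In particular, $\rho$ is comparable to $\sqrt s$ at every minimum.

At a transition, let $(s_0,\beta_0)$ be a symmetric minimum and $(s_1,\beta_1)$ a broken minimum or a critical point. Equations (9) and (22) give $G'(s_0)\ge-Cm^2$ and $|G'(s_1)|\le Cm\sqrt{s_1}$. As $G''\to Q>0$, both $s_1$ and $A$ are $O(m^2)$. We may thus assume $s_1/m^2\to y_1$ and $A/m^2\to a$.

On the line $\beta=\beta_*$, the function $[\Omega-G(0)]/m^4$ converges to

$$
v(y)=ay+\frac Q2y^2+\omega(y)\sqrt{y-2\kappa+1},\qquad y\ge\kappa^2 .
\tag{23}
$$

At the two minima, dropping the nonnegative $\Delta$ term bounds the same function from below by $v+o(1)$. So $\kappa^2$ and $y_1$ both minimize $v$. Stationarity also gives $v'(y_1)=0$.

Whether this is possible depends on how $v$ lies relative to its tangent at $\kappa^2$. For a function $u(s)$, put

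$$R[u]=\frac{u(s)-u(s_*)-u'(s_*)(s-s_*)}{(s-s_*)^2}.$$

With $s=\rho^2+d$ and $s_*=r^2+d$, factoring out $(\rho-r)^2$ gives the identities

$$
R[\rho s]=\frac{r}{2s_*}-\frac{(r\rho-d)^2}{2rs_*(\rho+r)^2},\qquad
R[\rho/s]=-\frac1{2rs}\left[\frac{d-r^2}{s_*^2}+\frac1{(\rho+r)^2}\right].
\tag{24}
$$

In units $m=1$, we have $R[v]=Q/2-kR[\rho s]$ in case (a) and $R[v]=Q/2+kR[\rho/s]$ in case (b).

For $1<\kappa\le3$ we have $d>r^2$. The minimum of $R[v]$ over $\rho\ge r$ is therefore at $\rho=d/r$ in case (a) and at $\rho=r$ in case (b). It is positive exactly when $k<k_c$, where

$$
k_c=\frac{Q\,s_*}{r}\quad\text{(a)},\qquad k_c=\frac{4Q\,r^3s_*^3}{s_*^2+4r^2(d-r^2)}\quad\text{(b)}.
\tag{25}
$$

These values are Eqs. (10) and (11).

*If $k>k_c$,* a critical point would have $y_1=\kappa^2$ and $v'(\kappa^2)=0$. Then $v$ would dip below $v(\kappa^2)$ wherever $R[v]<0$, a contradiction. The transition is first order.

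*If $k<k_c$,* then $v'(\kappa^2)\ge0$ and $R[v]>0$ force $y_1=\kappa^2$. Near $(s_*,\beta_*)$ we have $\Omega_{ss}\simeq v''(\kappa^2)>0$, $\Omega_{\beta\beta}\to\Delta$ and $\Omega_{s\beta}=O(m)$. So $\Omega$ is strictly convex on a convex set containing both minima, and they coincide. No broken minimum exists at $T_c$, and the transition is continuous.

**Step 3: $k=\infty$, case (a).** As $T\to\infty$, $G'(0)\to1/2g_+$ and $\gamma\to0$, uniformly in the field range. Choose $T_+$ so that $G'(0)>3\sqrt{\gamma w_0}$ there. For small $m$, Eq. (14) then excludes broken minima at $T_+$.

At a critical point, Eq. (12) gives $m/C\le\rho\le r$. Then $\Omega_\beta=0$ gives $\beta_*-\beta=O(\gamma m^2)=o(m)$. Keep $\beta$ fixed and increase $s$ until $\rho=d/r$. Since $w=\gamma s[1+O(s)]$ and $\Omega_s=0$ at the starting point, Eq. (24) shows that $\Omega$ changes by

$$
(s-\beta^2)^2\left[O(1)-\frac{\gamma r}{2s_*}\,(1+o(1))\right].
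$$

This is negative because $\gamma/m\to\infty$. So there is no critical point.

**Step 4: $k=\infty$, case (b).** Now $m^2=o(|eB|)$. By Eq. (5), $W=(K/s)(1+o(1))>0$, with two derivatives, whenever $s=o(|eB|)$. Wherever $W>0$, the equation $\Omega_\beta=0$ forces $\beta>\beta_*$. Hence all broken minima have $s>s_*$, and critical points are stationary points with $|\beta|\ge\beta_*$.

*High temperature.* Choose $T_+$ so that $A>1/4g_+$ there. Comparing a broken minimum with the cusp gives

$$A(s-m^2)+\rho W\le\Delta r^2/2 .$$

Since $W\ge-w_0$, we get $s=O(m^2+(eB)^4)=o(|eB|)$, and so $W>0$. Then $s>s_*$ implies $A<1/[2(\kappa+1)g_+]<1/4g_+$, a contradiction. Thus CP is restored at $T_+$.

*Critical points.* At a critical point, $\Delta|\beta-\beta_*||\beta-m|=m|W(\beta^2)|$. With Eq. (5) this gives

$$\beta^2=O\big(m^2+\sqrt{mK}+m(eB)^2\big)=o(|eB|).$$

Hence $W>0$ and $\beta>\beta_*$. There are two cases.

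*(i) $\beta\le11m/2$.* Put $z=\beta^2/(2m\beta-m^2)$, so that $1<z\le3.025$. At fixed $\beta$,

$$
\partial_s^2\,\frac\rho s\,\bigg|_{s=\beta^2}=\frac{(2m\beta-m^2)^2\,(3z^2-12z+8)}{4\beta^6(\beta-m)^3}\le-\frac{1}{Cm^5}.
$$

Since $K/m^5\to\infty$, we find $\Omega_{ss}<0$. Together with $\Omega_s=0$, this contradicts minimality.

*(ii) $\beta>11m/2$.* Here $2\rho^2-\beta^2>\beta^2/3$, so $\Omega_s=0$ gives

$$G'(\beta^2)=\frac{K\,(2\rho^2-\beta^2)}{2\rho\beta^4}\,(1+o(1))>0 .$$

As $G''$ is bounded, $G(\beta^2)-G(m^2)\ge-C\beta^4$. Using $\beta_*\le3m$ and $\beta\to0$,

$$
\Omega-\Omega_{\rm cusp}\ge\frac\Delta2(\beta-m)(\beta-5m)-C\beta^4>0 .
$$

This again contradicts minimality. There is no critical point, and the transition is first order. ∎

Several consequences follow.

- **The jump for the resummed anomaly.** The first-order transition comes from the attractive term $-\gamma\rho M^2$. Minimizing the slope of the chord of $v$ drawn from $\kappa^2$ gives, to leading order,
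$$
\alpha_c^2=\rho_1^2-r^2,\qquad \frac\gamma Q=\frac{\rho_1(\rho_1+r)^2}{(\rho_1+r)^2-s_*},\qquad \rho_1\ge\frac dr .
\tag{26}
$$
At the threshold $\rho_1=d/r$, so the jump is already finite: $\alpha_c\simeq2.2\,m$ for $c=0.2$. The continuous line thus terminates at a critical end point. For $\gamma\gg Qm$, Eq. (26) gives $\alpha_c\simeq\gamma/Q\propto(eB)^2$.

- **The jump for the truncated anomaly.** At $k=k_c$, $R[v]$ vanishes only at $\rho=r$. The jump therefore shrinks to zero, and Eq. (11) is a tricritical line. Although the barrier of Ref. [11] is present for every $B\ne0$ on the line $\beta=m$, it does not by itself make the transition first order.

- **No lower mass bound.** At any fixed field with $0<|eB|\le h_0$, the truncated model has a first-order transition for all sufficiently small $m$. The lower edge of the mass window suggested in Ref. [11] is therefore absent at such fields.

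- **Rough size of the thresholds.** Reading the Jensen bounds as equalities gives $T_\chi\approx0.24$ GeV, $Q\approx0.028$ and $\rho_0\approx0.42$ GeV. For $\lambda=1$ and the physical mass, Eq. (10) then gives $h\sim0.08\ {\rm GeV}^2$, and Eq. (11) gives $h\sim10^{-3}\ {\rm GeV}^2$. These are estimates, not bounds. The value $0.02\ {\rm GeV}^2$ lies between them, consistent with both Ref. [11] and Theorem 1.

## IV. Summary and discussion

We have determined how the electromagnetic scale-anomaly tadpole affects the order of the CP transition at $\theta=\pi$. The singular term that builds the barrier of Ref. [11] disappears when the quark loop is evaluated in the full magnetic field. With the resummed anomaly, the transition at the physical point is continuous for $|eB|\le0.02\ {\rm GeV}^2$, even with the tadpole kept at full strength. For light quarks a first-order transition returns above the field in Eq. (10), by a different mechanism. In the truncated model, Eq. (11) gives the boundary of the first-order region at small mass.

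The weight $\lambda$ needs a comment. By its definition, $\Theta_{\rm all}$ is a mass derivative of the quark loop, so the gap equation already contains this vertex at $\lambda=0$, up to cutoff effects. In our view $\lambda=0$ is what the Lagrangian (1) itself implies, and $\lambda>0$ represents an additional coupling. For $\lambda=0$, Eq. (8) is strictly convex in $(s,\beta)$ and the transition is always continuous, in agreement with Refs. [6,7]. Theorem 1 covers both readings.

Our results concern homogeneous isosinglet mean fields, the setting in which the barrier was derived in Ref. [11]. We have not treated isovector condensates, which the unequal charges can induce, nor the Polyakov loop, the strange quark or mesonic fluctuations. Theorem 2 is asymptotic in $m$ and does not specify how small $m$ must be, while Theorem 1 holds directly at the physical point. Neither is a statement about QCD beyond this model.

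For cosmology, these results mean that the weak-field scale anomaly, in the form proposed so far, does not provide a first-order CP transition at the physical point of this model for $|eB|\le0.02\ {\rm GeV}^2$. Scenarios with gravitational waves from bubble nucleation would need a stronger field, lighter quarks or additional dynamics.
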